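\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Open quantum spin chains: uniqueness without convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Clm}{Claim}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Mountford and of Ramírez and Varadhan, a one-dimensional particle system with finite range and a unique stationary law converges to that law from every initial condition. We show that this is false for open quantum spin chains with nearest-neighbour interactions. Our first counterexample is translation invariant, has three levels per site and admits a trajectory with a non-stationary limit point. The second is a continuous time crystal with a single stationary state. It has a periodic orbit that is restored, with the same phase, after any local perturbation, and all long-time limits are mixtures of points of this orbit.
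\end{abstract}

\section{Introduction}

If a Feller process on a compact space has a unique stationary law, then its time averages converge to that law. Liggett~\cite[Ch.~I]{Lig85} asked whether, for interacting particle systems, the averaging can be removed. It cannot in dimension three~\cite{JK14}, nor in discrete time~\cite{CM11}. On the line, however, Mountford~\cite{Mou95} and Ramírez and Varadhan~\cite{RV96} proved that every long-time limit of a continuous-time system with finitely many local states, bounded rates and finite range is stationary. Such systems have no periodic orbits, and uniqueness implies convergence. The reason is that only $O(t)$ sites influence the origin before time $t$, so that speeding up their Poisson clocks by a factor $1+s/t$ has a bounded cost in entropy. This argument needs neither reversibility nor translation invariance. \\

The quantum counterpart of a particle system is a spin chain evolving under a local Lindbladian. On a finite chain, a unique stationary state attracts all others~\cite{SW10}. In the thermodynamic limit, oscillations that never die out are studied under the name of dissipative continuous time crystals; see~\cite{NS26} for a review. They occur in mean-field models~\cite{IRK18} and in the presence of dynamical symmetries~\cite{BTJ19}. Ogami and Tajima~\cite{OT26} recently gave a short-range chain of the latter kind, which has many stationary states. Oscillations are indeed easy to produce if uniqueness is given up, as a single precessing spin shows. The question is whether they can coexist with uniqueness in one dimension, where the classical theorem and the roughening heuristics of~\cite{GMSB93} both point to a negative answer. To our knowledge, this quantum version of Liggett's problem has remained open. \\

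In this article we settle it by showing that uniqueness does not imply convergence. We exhibit two mechanisms. In the first, the generator is translation invariant, and isolated particles come in from infinity and refocus at the origin at prescribed times. In the second, the chain breaks a continuous symmetry and the resulting phase rotates forever. The second generator is not translation invariant, and we do not know whether a periodic orbit is compatible with uniqueness, finite range and translation invariance together.

Several ingredients are borrowed. The first example uses the empty-interval method~\cite{bABD90}. The second uses covariant phase measurements~\cite{Hol82}, covariant dilations~\cite{KW99} and the fact that local charge-conserving gates become universal when ancillas are added~\cite{Mar22}. Running a circuit by dissipation goes back to~\cite{VWC09}. To identify the limits as mixtures we look back over a long but fixed window of time, as in~\cite{BHT26}. We prove the versions of these tools that we need. \\

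Section~\ref{sec:main} states the results. Section~\ref{sec:TI} treats the translation-invariant counterexample. The oscillating chain is built in Section~\ref{sec:chain} and analysed in Section~\ref{sec:proofs}.

\section{Main result}\label{sec:main}

Each site of $\Z$ carries a copy of $\mathbb C^q$. We write $\A(\Lambda)$ for the algebra of observables on a finite set $\Lambda\subset\Z$, and $\A$ for the norm closure of the union of these algebras. A \emph{state} is a positive functional $\omega$ on $\A$ with $\omega(1)=1$. The set of states is given the weak$^*$ topology, for which it is compact. A \emph{channel} is a completely positive, trace-preserving map.

\begin{Def}\label{def:L}
A \emph{nearest-neighbour Lindbladian} is an operator
$$
\mathcal L A=\sum_{x\in\Z}\Big(i[h_x,A]+\sum_j\big(L_{x,j}^*AL_{x,j}-\tfrac12\{L_{x,j}^*L_{x,j},A\}\big)\Big),
$$
defined on local observables, where $h_x=h_x^*$ and the finitely many \emph{jump operators} $L_{x,j}$ belong to $\A(\{x,x+1\})$, and $\sup_x\big(\|h_x\|+\sum_j\|L_{x,j}\|^2\big)<\infty$.
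\end{Def}

By~\cite{NVZ11}, the semigroups obtained by keeping the terms supported in $[-N,N]$ converge strongly, locally uniformly in time, to a strongly continuous semigroup $(P_t)_{t\ge0}$ of unital completely positive maps of $\A$. We write $\omega P_t=\omega\circ P_t$ and call $\omega$ \emph{stationary} if $\omega P_t=\omega$ for all $t\ge0$. In that case $\omega(\mathcal LA)=0$ for every local $A$.

\begin{Thm}\label{thm:TI}
There exists a translation-invariant nearest-neighbour Lindbladian with $q=3$ that has a unique stationary state, and for which some trajectory $(\omega P_t)_{t\ge0}$ has a non-stationary limit point as $t\to+\infty$.
\end{Thm}

In this example the trajectory leaves the neighbourhood of the stationary state only at rare times. Our main result gives a trajectory that never approaches it. Set $\T=\mathbb R/2\pi\Z$.

\begin{Thm}\label{thm:main}
There exist $q<\infty$, a nearest-neighbour Lindbladian, a continuous family of states $(\omega_\phi)_{\phi\in\T}$ and a one-site observable $B$ such that the following hold.
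\begin{enumerate}[label=(\roman*)]
\item For all $\phi\in\T$ and $t\ge0$ one has $\omega_\phi P_t=\omega_{\phi+t}$ and $\omega_\phi(B)=e^{i\phi}$.
\item For every state $\omega$, each limit point of $\omega P_t$ as $t\to+\infty$ equals $\int_\T\omega_\phi\,d\nu(\phi)$ for some probability measure $\nu$.
\item The only stationary state is $\frac1{2\pi}\int_\T\omega_\phi\,d\phi$.
\item If $\omega$ agrees with $\omega_\phi$ outside a finite set of sites, then $\omega P_t-\omega_{\phi+t}\to0$ as $t\to+\infty$.
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}[label=(\roman*)]
\item In Theorem~\ref{thm:main} the Hamiltonian is a sum of one-site terms, and every dissipative term applies a channel at rate $1$ or $1/2$. No rate tends to zero along the chain. We have not tried to make $q$ small.
\item By assertion (iv), the phase is not stored in any finite region. It is recovered after the state of any finite set of sites has been erased.
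\end{enumerate}
\end{Rem}

Both proofs use the following graphical representation. If $\Psi_x$ is a channel on $\{x,x+1\}$, then $r_x(\Psi_x^*-\mathrm{id})$ is a term of the form allowed in Definition~\ref{def:L}. In finite volume, such terms amount to applying $\Psi_x$ at the rings of independent Poisson clocks of rates $r_x$ and averaging over the clocks. If all terms are of this form, the same is true in infinite volume, because the bonds that do not ring before time $t$ cut the chain into finite pieces.

\section{Translation-invariant counterexample}\label{sec:TI}

We call the basis vectors $\ket0,\ket1,\ket2$ of $\mathbb C^3$ an empty site, a particle and a sweeper. Set $a_x=\kb01_x$, $n_x=a_x^*a_x$ and $s_x=\kb22_x$.

\begin{Def}[Counterexample]\label{def:TI}
Let $h_x=a_x^*a_{x+1}+a_{x+1}^*a_x$, and take on the bond $\{x,x+1\}$ the five jump operators
$$
a_xa_{x+1},\qquad s_x,\qquad S_{x,j}=\kb02_x\otimes\kb2j_{x+1}\quad(j=0,1,2).
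$$
\end{Def}

Particles thus move coherently and annihilate in pairs. The last four jump operators together contribute $\Psi_x^*-\mathrm{id}$, where $\Psi_x$ has Kraus operators $1-s_x$ and $S_{x,j}$. In words, each sweeper steps to the right at rate one and overwrites what it lands on. Theorem~\ref{thm:TI} follows from the next two propositions.

\begin{Prop}
The vacuum, in which all sites are empty, is the only stationary state.
\end{Prop}

\begin{proof}
The vacuum is fixed by the finite-volume semigroups, hence stationary. Let $\omega$ be any stationary state and let $\Omega$ be its cyclic vector in the GNS representation.

\emph{Step 1: there are no sweepers.} Set $E_{x,y}=\prod_{x\le z\le y}(1-s_z)$, so that $E_{x,x-1}=1$. Only the $S_{x,j}$ act on these observables, and for $x\le y$
$$
\mathcal LE_{x,y}=E_{x,y-1}s_y-s_{x-1}E_{x,y}=E_{x,y-1}+E_{x-1,y}-2E_{x,y}.
$$
Hence $\omega(E_{x,y})$ is a bounded harmonic function of a walk on intervals whose length performs a simple random walk absorbed at $0$. It is therefore equal to $1$. Thus $s_x\Omega=0$ and $S_{x,j}\Omega=0$. Note that a jump operator that annihilates $\Omega$ does not contribute to $\omega(\mathcal LA)$.

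\emph{Step 2: if $\omega(n_xn_{x+1})=0$ for all $x$, then $\omega$ is the vacuum.} All jump operators now annihilate $\Omega$, so the derivation $\delta=\sum_xi[h_x,\cdot]$ satisfies $\omega\circ\delta=0$ on local observables. If $A$ is local and $A\Omega=0$, then $\omega(C\delta(A))=-\omega(\delta(C)A)=0$ for all local $C$, and so $\delta(A)\Omega=0$. Moreover,
\begin{equation}\label{eq:delta}
\delta(a_x)=i(2n_x+s_x-1)(a_{x-1}+a_{x+1}).
\end{equation}

Suppose that $a_xa_y\Omega=0$ whenever $|x-y|\le r$, as is the case for $r=1$. Put $v_x=a_xa_{x+r+1}\Omega$. By~\eqref{eq:delta},
$$
0=\delta(a_xa_{x+r})\Omega=-i(v_{x-1}+v_x).
$$
The $v_x$ thus agree up to sign, and $a_zv_z=0$ gives $a_zv_x=0$ for all $x,z$. Let $u_x=n_xn_{x+r+1}\Omega=a_x^*a_{x+r+1}^*v_x$. For $x<y$ one has $n_xu_x=u_x$ and $n_xu_y=0$, so the $u_x$ are orthogonal. Since $\langle u_x,\Omega\rangle=\|u_x\|^2$, Bessel's inequality gives $\sum_x\|u_x\|^2\le1$. But $\|u_x\|=\|v_x\|$ does not depend on $x$, so $v_x=0$. By induction, $a_xa_y\Omega=0$ for all $x,y$.

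In particular $\sum_x\omega(n_x)\le1$, and $\gamma(x,y)=\omega(a_y^*a_x)$ defines a positive trace-class operator on $\ell^2(\Z)$. Equation~\eqref{eq:delta} now reads $\delta(a_x)\Omega=-i(a_{x-1}+a_{x+1})\Omega$. The identity $\omega(\delta(a_y^*a_x))=0$ then says that $\gamma$ commutes with the adjacency operator $\Delta$ of $\Z$. As $\Delta$ has no finite-dimensional invariant subspace other than $\{0\}$, we get $\gamma=0$.

\emph{Step 3: the general case.} Set $d_x=\omega(n_xn_{x+1})$ and $J_x=\omega(i[h_x,n_{x+1}])$. By Step~1,
$$
0=\omega(\mathcal Ln_x)=J_{x-1}-J_x-d_{x-1}-d_x.
$$
The $J_x$ are bounded, so $\sum_xd_x<\infty$. Any limit of translates of $\omega$ towards $\pm\infty$ is thus a stationary state satisfying the hypothesis of Step~2, hence is the vacuum. It follows that $J_x\to0$ as $|x|\to\infty$. Summing the last display gives $d_x=0$ for all $x$, and Step~2 applies to $\omega$.
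\end{proof}

Fix a unit vector $\chi\in\ell^2(\Z)$ whose Fourier transform $\hat\chi$ is smooth and has compact support in $(-\pi,0)$. Let $\omega_\chi$ be the state with no sweeper and one particle of wave function $\chi$.

\begin{Prop}
There exist a state $\omega$ and times $t_j\to+\infty$ such that $\omega P_{t_j}\to\omega_\chi$.
\end{Prop}

\begin{proof}
For $u\ge0$, let
$$
\chi_u(x)=(e^{iu\Delta}\chi)(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(px+2u\cos p)}\hat\chi(p)\,dp.
$$
Choose $v>0$ such that $-\sin p\ge v$ on the support of $\hat\chi$. Repeated integration by parts gives
\begin{equation}\label{eq:tails}
|\chi_u(x)|\le C(1+|x|+u)^{-3}\quad\text{whenever }x\ge-vu\text{ or }x\le-3u.
\end{equation}
Set $y_1=1$, $t_j=jy_j$ and $y_{j+1}=6t_j$. Let $\omega$ be the product state with a sweeper at each $-y_j$, empty sites on $[0,\infty)$, and one particle in each gap $(-y_{j+1},-y_j)$. The wave function of this particle is the normalised restriction of $\chi_{t_j}$ to the gap. By~\eqref{eq:tails} this restriction is non-zero for large $j$, and the finitely many other gaps are left empty.

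Fix a large $j$, work in a much larger finite volume, and condition on the clocks of the channels $\Psi_x$. The positions of the sweepers are then deterministic. Between rings the gaps evolve separately, as $a_x$ and $a_x^*$ vanish on a sweeper. Let $\Pi_t$ be the projection of $\ell^2(\Z)$ onto the sites strictly between the sweepers started from $-y_{j+1}$ and $-y_j$. The reduced state of these sites is the sum of a multiple of the vacuum and of $\kb{\xi_t}{\xi_t}$, where $\xi_t$ is a one-particle vector. It solves $\partial_t\xi_t=-i\Pi_t\Delta\xi_t$ between rings, and $\xi_t=\Pi_t\xi_{t-}$ at rings.

The two sweepers move as Poisson processes of rate one. With probability tending to one as $j\to\infty$, each makes at most $2t_j$ steps before time $t_j$, and the right one has passed the site $t_j/4$ by time $t_j/2$. On this event,~\eqref{eq:tails} gives
$$
\|(1-\Pi_t)\chi_{t_j-t}\|\le Ct_j^{-2}\quad\text{for all }t\in[0,t_j].
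$$
The quantity $\|\xi_t-\Pi_t\chi_{t_j-t}\|$ is $O(t_j^{-2})$ at time $0$. It grows at rate $O(t_j^{-2})$ between rings, by Duhamel's formula, and by $O(t_j^{-2})$ at each step of the two sweepers. Hence $\|\xi_{t_j}-\chi\|=O(t_j^{-1})$. At time $t_j$ the gap contains $(-t_j/4,t_j/4)$, and all bounds are uniform in the volume. The result follows.
\end{proof}

\section{The oscillating chain}\label{sec:chain}

The chain of Theorem~\ref{thm:main} is a sequence of conveyor belts that carry spins from $+\infty$ to the origin. Each belt gathers the spins into batches, estimates their common phase and realigns them with the estimate. Batches grow with the distance to the origin, so that the errors are summable. Meanwhile all spins precess at the same frequency. The precession commutes with everything the belts do, which is why their random timing does not blur the phase.

\subsection{Phase measurement}

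A \emph{charge} on a finite-dimensional Hilbert space is a self-adjoint operator $N$ with integer spectrum. Charges add under tensor products, and a space is \emph{neutral} if $N=0$. A channel is \emph{covariant} if it commutes with the rotations $\rho\mapsto e^{i\theta N}\rho e^{-i\theta N}$.

A \emph{signal} is a system with Hilbert space $\mathsf S=\mathrm{span}\{\ket\ast,\ket0,\ket1\}$ and charge $\kb11$. We call $\ket\ast$ blank and set $\psi_\phi=(\ket0+e^{i\phi}\ket1)/\sqrt2$.

\begin{Def}\label{def:Phi}
The channel $\Phi_n$ on $\mathsf S^{\otimes n}$ acts as follows. Each signal is measured, the outcome $z_j=0$ having effect $\kb\ast\ast$ and the outcome $z_j=e^{i\theta}$ having effect $\kb{\psi_\theta}{\psi_\theta}\,d\theta/\pi$. The output is $\psi_{\hat\phi}^{\otimes n}$, where $\hat\phi=\arg(z_1+\dots+z_n)$. If the sum vanishes, $\hat\phi$ is drawn uniformly.
\end{Def}

This channel is covariant. To break it into local steps we attach a workspace to each signal. A \emph{cell} is a system with Hilbert space $\mathsf C=\mathsf S\otimes\mathsf W$, where $\mathsf W=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^9\otimes\mathbb C^2$. The first two qubits of $\mathsf W$ have charge $\kb11$, and the other two factors are neutral. The last qubit is called the flag. A \emph{gate} is a covariant channel on two cells.

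\begin{Lem}\label{lem:circuit}
For every $n\ge2$ there is a finite sequence of gates, each acting on two consecutive cells among $n$, that applies $\Phi_n$ to the signals, whatever the initial state of the workspaces.
\end{Lem}

\begin{proof}
By covariance, the Choi matrix of $\Phi_n$ is block diagonal with respect to the difference of output and input charges. Diagonalising the blocks gives Kraus operators $K_1,\dots,K_{9^n}$, some possibly zero, with $[N,K_l]=c_lK_l$ and $|c_l|\le n$. Let $(e_l)$ be the product basis of $(\mathbb C^9)^{\otimes n}$, and let $b_m$ be a basis vector of charge $m$ for the $2n$ charged workspace qubits. The map
$$
\psi\otimes b_n\otimes e_1\longmapsto\sum_lK_l\psi\otimes b_{n-c_l}\otimes e_l
$$
is an isometry that preserves the charge. It extends to a charge-preserving unitary $U$ of $\mathsf D^{\otimes n}$, where $\mathsf D$ is a cell without its flag. Resetting a workspace to a basis vector is covariant. It therefore suffices to implement $U$ with all flags initially down.

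The basis vectors of $\mathsf D^{\otimes n}$ are words whose letters have charge $0,1,2$ or $3$. Join two words of equal charge if they differ only in two consecutive letters. Words of equal charge are connected in this graph, since one can push all the charge to the left and then adjust the letters one at a time. Two-level unitaries along the edges of a connected graph generate the whole unitary group. We may thus assume that $U$ acts only on the span of two words $w,w'$ that agree outside $\{i,i+1\}$.

For $j=1,\dots,i-1$, flip flag $j+1$ if letter $j$ is $w_j$ and flag $j$ is up, the second condition being dropped for $j=1$. Proceed symmetrically from the right. Flags $i$ and $i+1$ now record whether the letters on either side agree with $w$. Apply the two-level unitary to cells $i,i+1$ if both flags are up, ignoring a side with no letters, and undo the flips. Every step preserves the charge.
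\end{proof}

\subsection{Machines}

A \emph{register} is a site holding one signal. A \emph{carrier} consists of a cell and a bit called its marker. Bits and empty sites are neutral.

\begin{Def}\label{def:machine}
A \emph{machine} is a finite row of sites between two registers. Each site is either empty or holds one carrier. The following moves are attempted at the rings of independent Poisson clocks.
\begin{itemize}
\item \emph{Entrance}, at rate $1/2$. If the rightmost site is empty, a carrier is created there. It has marker $1$ and its workspace is a fixed basis vector. It takes the signal from the right register, which is left blank.
\item \emph{Step}, at rate $1$ on each inner bond. A carrier moves one site to the left if that site is empty.
\item \emph{Exit}, at rate $1/2$. If the leftmost site is occupied, the signal of its carrier is \emph{delivered}: it replaces the content of the left register. The rest of the carrier is discarded.
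\end{itemize}
Each site is of one of three types, and acts on every carrier upon arrival.
\begin{itemize}
\item A \emph{halving site} stores a bit. If the marker is $1$, the bit is flipped and then copied to the marker.
\item A \emph{delay site} stores a bit, which it exchanges with the marker.
\item A \emph{gate site} stores a cell and comes with a gate $G$. If the marker is $1$, it applies $G$ to the stored cell and the carried cell. In all cases it then exchanges the two cells.
\end{itemize}
\end{Def}

The occupation variables, markers and stored bits form the \emph{control} of the machine. Each attempted move begins by measuring the control variables on its bond, and is thereby a covariant channel on two neighbouring sites. The control evolves as a finite Markov chain that is not affected by the cells or the registers.

Consider a trajectory of the control, indexed by $\mathbb R$, with infinitely many entrances in both time directions. Number the carriers by $\Z$ in their order of entrance, and give each cell the number of the carrier with which it is created.

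\begin{Prop}\label{prop:machine}
For every $n=2^j\ge2$ there exist a machine $M(n)$ and an integer $g\ge n$ with the following property. Along any such trajectory, cell $c$ leaves with carrier $c+g$, and the control divides the cells into \emph{batches} of $n$ consecutive cells. Different batches do not interact, and the signals delivered by a batch are the image under $\Phi_n$ of the signals it took.
\end{Prop}

\begin{proof}
Take the gates of Lemma~\ref{lem:circuit}, adding identities so that their number $g$ is at least $n$. Carriers never overtake, so the effect of the sites does not depend on the timing. We list the sites in the order in which they are visited.

Begin with $j$ halving sites. Each lets every second marker $1$ through, so afterwards the marked carriers form one residue class modulo $n$. The cells with these numbers are the first cells of the batches. A delay site shifts the marked class by one. A gate site hands the cell brought by carrier $i-1$ to carrier $i$. Hence the $(l+1)$-th gate site acts on the cells $i-l-1$ and $i-l$, for each marked $i$. Place the $g$ gates in order, each preceded by between $0$ and $n-1$ delay sites, so that it acts on the required pair of cells of every batch.
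\end{proof}

\subsection{The generator}

Let $(n_k)_{k\ge1}$ be powers of two, to be chosen below, and set $M_k=M(n_k)$. On the half-line, place from left to right
$$
R_0,\ M_1,\ R_1,\ M_2,\ R_2,\ \dots
$$
where the $R_k$ are registers. Write $\Lambda_k$ for the set of sites from $R_0$ to $R_k$. Let $\mathcal D$ be the generator of the moves of Definition~\ref{def:machine}, and $(Q_t)_{t\ge0}$ its semigroup. Let $N$ be the formal sum of the charges of all sites, and $\alpha_t(A)=e^{-itN}Ae^{itN}$. The Lindbladian of Theorem~\ref{thm:main} is
$$
\mathcal LA=\mathcal DA-i[N,A].
$$
All moves are covariant, so
\begin{equation}\label{eq:commute}
P_t=Q_t\alpha_t=\alpha_tQ_t.
\end{equation}

The dimension of a site takes only finitely many values. To match Definition~\ref{def:L}, add neutral tensor factors to make it constant, fill the negative half-line with neutral sites, and reset each added factor to a fixed vector at rate one. The added factors evolve independently and converge to a pure product state, so we ignore them from now on.

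\section{Proofs}\label{sec:proofs}

We need three lemmas, which are proved at the end of the section.

\begin{Lem}\label{lem:estimate}
If the input of $\Phi_n$ consists of $m\ge1$ copies of $\psi_\phi$ and $n-m$ blanks, then $\mathbb E|\hat\phi-\phi|\le2\pi/\sqrt m$, where $|\cdot|$ is the distance to $0$ in $\T$.
\end{Lem}

\begin{Lem}\label{lem:control}
The control of $M(n)$ has a unique stationary law, to which it converges from every configuration. Under this law, a given time interval of length $L$ contains no exit with probability at most $4/L$.
\end{Lem}

Let the controls of all machines be independent, stationary and indexed by $\mathbb R$. The \emph{current batch} of a machine is the batch of the last cell to leave it before time $0$. Cell $c$ of $M_k$ is \emph{fresh} if $M_{k+1}$ delivers a signal between the entrances of carriers $c-1$ and $c$. The other cells take a blank.

\begin{Lem}\label{lem:timing}
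Let $k,m\ge1$ and $T,L>0$.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-T/n_k$, all cells leaving $M_k$ during $[-T,0]$ belong to its current batch.
\item The probability that the current batch of $M_k$ has fewer than $m$ fresh cells is at most
$$
\frac{4(m+1)}L+L\,\beta(n_k,m,L),\quad\text{where }\beta(n,m,L)=\mathbb P\big(\mathrm{Bin}(n/2,e^{-L/2})<m\big).
$$
\end{enumerate}
\end{Lem}

These bounds do not involve the lengths of the machines. This is what allows the batch sizes to be chosen one after the other.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first define random times $\tau_0<\tau_1<\cdots$. Let $-\tau_0$ be the time of the last exit from $M_1$ before $0$. For $k\ge1$, call a batch of $M_k$ \emph{relevant} if it is the current batch, or if one of its cells is inside $M_k$ at some time in $[-\tau_{k-1},0]$. Let $-\tau_k$ be the time of the entrance that precedes the creation of the first relevant cell. Then $\tau_k$ is almost surely finite and depends only on the controls of $M_1,\dots,M_k$. It exceeds $\tau_{k-1}$ because gate sites always hold a cell.

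Set $\eta_k=2^{-k}/100$ and $T_0=4/\eta_0$. By Lemma~\ref{lem:control}, $\mathbb P(\tau_0>T_0)\le\eta_0$ whatever $n_1$ is. Given $T_{k-1}$, choose in turn $m_k$, $L_k$, $n_k$ and $T_k\ge T_{k-1}$ so that
\begin{equation}\label{eq:choice}
\begin{gathered}
\frac{2\pi}{\sqrt{m_k}}\le\eta_k,\qquad\frac{4(m_k+1)}{L_k}\le\eta_k,\\
\frac{T_{k-1}}{n_k}+L_k\,\beta(n_k,m_k,L_k)\le\eta_k,\qquad\mathbb P(\tau_k>T_k)\le\eta_k.
\end{gathered}
\end{equation}
This completes the definition of the chain. For local $A$, set $\|A\|_N=\|A\|+\|[N,A]\|$. The proof rests on four claims.

\begin{Clm}\label{clm:forget}
Given the controls, the state of $\Lambda_k$ at time $0$ is the image, under a covariant channel, of the joint state of the signals delivered by $M_{k+1}$ during $[-\tau_k,0]$. This channel is determined by the controls of $M_1,\dots,M_{k+1}$ during that interval.
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:forget}]
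For $k=0$, the register $R_0$ holds the last delivered signal. Let $k\ge1$. The register $R_k$ is blank just after time $-\tau_k$. Its content at time $0$, and the signals taken by the relevant batches of $M_k$, are therefore blanks or signals delivered later. By Proposition~\ref{prop:machine}, the relevant batches do not interact with the others. They include the cells inside $M_k$ at time $0$ and the cells that leave $M_k$ during $[-\tau_{k-1},0]$. The claim follows by induction.
\end{proof}

For $A\in\A(\Lambda_k)$, let $F_k(A,\phi)$ be the expectation of $A$ obtained from the channel of Claim~\ref{clm:forget} when all its inputs are $\psi_\phi$. It is a function of the controls of $M_1,\dots,M_{k+1}$. By covariance,
\begin{equation}\label{eq:cov}
F_k(A,\phi+\theta)=F_k(\alpha_\theta A,\phi).
\end{equation}
In particular $F_k(A,\cdot)$ is Lipschitz with constant $\|[N,A]\|$.

\begin{Clm}\label{clm:cauchy}
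For $k\ge1$ and $A\in\A(\Lambda_{k-1})$ one has
$$
\mathbb E\sup_{\phi\in\T}|F_k(A,\phi)-F_{k-1}(A,\phi)|\le8\eta_k\|A\|_N.
$$
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:cauchy}]
Consider the event that $\tau_{k-1}\le T_{k-1}$, that all cells leaving $M_k$ during $[-T_{k-1},0]$ belong to its current batch, and that this batch has at least $m_k$ fresh cells. By Lemma~\ref{lem:timing} and~\eqref{eq:choice}, it fails with probability at most $\eta_{k-1}+2\eta_k=4\eta_k$.

On this event, suppose that $M_{k+1}$ delivers copies of $\psi_\phi$. The current batch of $M_k$ then takes at least $m_k$ such copies and otherwise blanks. The signals delivered by $M_k$ during $[-\tau_{k-1},0]$ are copies of $\psi_{\hat\phi}$, with one common estimate $\hat\phi$. Hence $F_k(A,\phi)$ is the average of $F_{k-1}(A,\hat\phi)$ over $\hat\phi$. By Lemma~\ref{lem:estimate}, it differs from $F_{k-1}(A,\phi)$ by at most $\eta_k\|[N,A]\|$. Off the event, the difference is at most $2\|A\|$.
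\end{proof}

It follows that $\omega_\phi(A)=\lim_{k\to\infty}\mathbb EF_k(A,\phi)$ defines a state, and that
\begin{equation}\label{eq:limit}
|\omega_\phi(A)-\mathbb EF_k(A,\phi)|\le8\eta_k\|A\|_N\quad\text{for all }A\in\A(\Lambda_k).
\end{equation}
By~\eqref{eq:cov} one has $\omega_\phi\circ\alpha_\theta=\omega_{\phi+\theta}$. In particular the family $(\omega_\phi)$ is continuous.

\begin{Clm}\label{clm:invariant}
One has $\omega_\phi Q_t=\omega_\phi$ for all $t\ge0$.
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:invariant}]
Let $\omega_\phi^k$ be any state of $\A$ extending $\mathbb EF_k(\cdot,\phi)$. Suppose that $M_{k+1}$ delivers copies of $\psi_\phi$ at all its exits. The controls being stationary, the averaged state of $\Lambda_k$ is $\omega_\phi^k$ both at time $0$ and at time $t$. Moreover, the clocks in $(0,t]$ are independent of the past. If some bond between the support of a local observable $A$ and $R_k$ does not ring in $(0,t]$, then $A$ evolves over that interval as it does in the true chain. The probability of this event tends to one as $k\to\infty$. Hence $\omega_\phi^k(Q_tA)-\omega_\phi^k(A)\to0$, and we conclude because $\omega^k_\phi\to\omega_\phi$.
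\end{proof}

\begin{Clm}\label{clm:mixture}
There is an absolute constant $C$ with the following property. For every $k\ge1$ there exists $t_k$ such that, for all $t\ge t_k$ and all states $\omega$, some probability measure $\nu$ on $\T$ satisfies
$$
\Big|\omega Q_t(A)-\int_\T\omega_\phi(A)\,d\nu(\phi)\Big|\le C\eta_k\|A\|_N\quad\text{for all }A\in\A(\Lambda_{k-1}).
$$
The measure $\nu$ depends only on $k$, $t$ and the restriction of $\omega$ to the complement of $\Lambda_k$.
\end{Clm}

\begin{proof}[Proof of Claim~\ref{clm:mixture}]
Start the graphical representation from $\omega$ at time $-t$. If every clock of $M_1,\dots,M_{k+1}$ rings before time $0$, the result is unchanged by measuring the controls of these machines at time $-t$. Up to an error that vanishes as $t\to\infty$, uniformly in $\omega$, we may therefore perform this measurement. We condition on its outcome. The $k+1$ controls are then independent Markov chains. Using Lemma~\ref{lem:control}, couple each of them, independently of the others, with a stationary copy. For large $t$, they all agree with their copies on $[-T_{k+1},0]$ with probability at least $1-\eta_k$. Below, the batches and the variables $\tau_j$ and $F_j$ refer to the stationary copies.

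Let $E$ be the event that the coupling succeeds for $M_{k+1}$, that all cells leaving $M_{k+1}$ during $[-T_k,0]$ belong to its current batch, and that this batch was created after time $-T_{k+1}$. By Lemma~\ref{lem:timing}~(i) and~\eqref{eq:choice}, $\mathbb P(E^c)\le2\eta_k$. On $E$, the whole batch has entered by time $0$, because $g\ge n$ in Proposition~\ref{prop:machine}. Given the clocks, let $\mu$ be the law of the estimate $\hat\phi$ of Definition~\ref{def:Phi} for the signals that this batch took. Whatever the joint state of these signals is, those delivered during $[-T_k,0]$ are copies of $\psi_{\hat\phi}$ with $\hat\phi\sim\mu$. Off $E$, let $\mu$ be uniform.

On the intersection of $E$, of $\{\tau_k\le T_k\}$ and of the success of all couplings, Claim~\ref{clm:forget} shows that the expectation of $A$ at time $0$, given the clocks, is $\int F_k(A,\phi)\,d\mu(\phi)$. Together with Claim~\ref{clm:cauchy}, this shows that the averaged expectation of $A$ is
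$$
\mathbb E\int_\T F_{k-1}(A,\phi)\,d\mu(\phi)+O(\eta_k\|A\|_N).
$$
No move carries information to the right across a register. Thus $\mu$ is independent of the stationary controls of $M_1,\dots,M_k$, which determine $F_{k-1}$. The main term is therefore the integral of $\mathbb EF_{k-1}(A,\cdot)$ against $\mathbb E\mu$, and~\eqref{eq:limit} allows us to replace the integrand by $\omega_\phi(A)$.

Finally, let $\nu$ be the average of $\mathbb E\mu$ over the outcomes of the initial measurement. For a given initial control of $M_{k+1}$, the measure $\mathbb E\mu$ is an affine function of the initial state outside $\Lambda_k$. This gives the last assertion.
\end{proof}

We can now prove the four assertions. By~\eqref{eq:commute} and Claim~\ref{clm:invariant}, $\omega_\phi P_t=\omega_{\phi+t}$. Let $B_0=\kb01$ on the register $R_0$. One has $\alpha_\theta B_0=e^{i\theta}B_0$, $\|B_0\|_N=2$ and $F_0(B_0,0)=1/2$. By~\eqref{eq:limit}, $|\omega_0(B_0)-1/2|\le16\eta_0<1/2$. Assertion~(i) thus holds with $B=B_0/\omega_0(B_0)$.

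Since $\omega P_t=(\omega\circ\alpha_t)Q_t$, Claim~\ref{clm:mixture} applies to $\omega P_t$. For every $k$, any limit point of $\omega P_t$ therefore satisfies the bound of that claim for some probability measure $\nu_k$. Taking a weak limit point of $(\nu_k)$ gives~(ii).

If $\omega$ is stationary, then $\omega=\int\omega_\phi\,d\nu(\phi)$ by~(ii). Hence, by~(i),
$$
\omega=\frac1{2\pi}\int_0^{2\pi}\omega P_t\,dt=\frac1{2\pi}\int_\T\omega_\phi\,d\phi.
$$
The right-hand side is stationary by~(i), which proves~(iii).

If $\omega$ agrees with $\omega_\phi$ outside a finite set, then for all large $k$ Claim~\ref{clm:mixture} assigns the same measure $\nu$ to both states. Applying it to $\alpha_tA$, which has the same support as $A$ and satisfies $\|\alpha_tA\|_N=\|A\|_N$, we obtain
$$
\limsup_{t\to+\infty}|\omega P_t(A)-\omega_{\phi+t}(A)|\le2C\eta_k\|A\|_N.
$$
Letting $k\to\infty$ proves~(iv).
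\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
By covariance we may take $\phi=0$. The $m$ non-zero outcomes are independent, and their arguments have density $(1+\cos\theta)/2\pi$. Their average $Z$ has mean $1/2$ and satisfies $\mathbb E|Z-1/2|\le m^{-1/2}$. Moreover $|\hat\phi|\le2\pi|Z-1/2|$. This is clear if $|Z-1/2|\ge1/2$, and otherwise follows from $|\hat\phi|\le\arcsin(2|Z-1/2|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
Let $\ell$ be the length of the machine. From any configuration one can let all carriers exit, and then send new ones through one at a time. The halving sites form a binary counter modulo $n$, which can thus be brought to zero. After $n\ell$ further carriers, the counter is zero again and the bits of the delay sites have values that do not depend on the starting point. One configuration is therefore accessible from all others. For a finite chain in continuous time, this implies the first assertion.

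The occupation variables form a totally asymmetric exclusion process with entrance and exit rates $1/2$. Its stationary law is the product of Bernoulli laws with parameter $1/2$; see~\cite[Part~III]{Lig99}. Let $D$ be the number of moves that the next carrier to exit still has to make, with $D=\ell+1$ if the machine is empty. Then $\mathbb P(D\ge d)\le2^{1-d}$, so $\mathbb ED\le2$. These moves are never blocked and have rate at least $1/2$. The first exit time thus has mean at most $4$, and Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:timing}]
The exits from $M_k$ form a stationary point process of intensity $1/4$, by the previous proof. Write $n=n_k$ and $\beta=\beta(n,m,L)$.

(i) The exits of the first cells of batches have intensity $1/(4n)$. If none of them occurs in $[-T,0]$, all cells leaving in that interval belong to the current batch.

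(ii) Call cell $c$ \emph{slow} if at least $L$ units of time separate the entrances of carriers $c-1$ and $c$. Entrances occur at rings of a clock of rate $1/2$. Hence, given the past up to the entrance of carrier $c-1$, cell $c$ is slow with probability at least $e^{-L/2}$. Call $c$ \emph{poor} if one of the sets $\{c-n/2+1,\dots,c\}$ and $\{c,\dots,c+n/2-1\}$ contains fewer than $m$ slow cells. The batch of $c$ contains one of these two sets, so it has at least $m$ slow cells unless $c$ is poor.

For $i>n$, the $i$-th cell created after time $0$ is poor with probability at most $2\beta$. By the ergodic theorem, the exits of poor cells have intensity at most $\beta/2$. Distinguishing whether or not $[-L,0]$ contains an exit, we see that the last cell to leave before time $0$ is poor with probability at most $4/L+L\beta$.

If it is not poor, consider the first $m$ slow cells of the current batch. They are determined by the control of $M_k$, which is independent of that of $M_{k+1}$. By Lemma~\ref{lem:control}, each of them fails to be fresh with conditional probability at most $4/L$. A union bound completes the proof.
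\end{proof}

\begin{thebibliography}{GMSB93}

\bibitem[bABD90]{bABD90}
D.~ben-Avraham, M.~A.~Burschka and C.~R.~Doering.
Statics and dynamics of a diffusion-limited reaction: anomalous kinetics, nonequilibrium self-ordering, and a dynamic transition.
\emph{J. Stat. Phys.}, 60, 1990.

\bibitem[BHT26]{BHT26}
M.~Benaïm, L.~Hahn and O.~Tough.
Stochastic extinction: convergence in distribution.
arXiv:2611.34034, 2026.

\bibitem[BTJ19]{BTJ19}
B.~Bu\v{c}a, J.~Tindall and D.~Jaksch.
Non-stationary coherent quantum many-body dynamics through dissipation.
\emph{Nat. Commun.}, 10:1730, 2019.

\bibitem[CM11]{CM11}
P.~Chassaing and J.~Mairesse.
A non-ergodic probabilistic cellular automaton with a unique invariant measure.
\emph{Stochastic Process. Appl.}, 121, 2011.

\bibitem[GMSB93]{GMSB93}
G.~Grinstein, D.~Mukamel, R.~Seidin and C.~H.~Bennett.
Temporally periodic phases and kinetic roughening.
\emph{Phys. Rev. Lett.}, 70, 1993.

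\bibitem[Hol82]{Hol82}
A.~S.~Holevo.
\emph{Probabilistic and Statistical Aspects of Quantum Theory}.
North-Holland, 1982.

\bibitem[IRK$^+$18]{IRK18}
F.~Iemini, A.~Russomanno, J.~Keeling, M.~Schirò, M.~Dalmonte and R.~Fazio.
Boundary time crystals.
\emph{Phys. Rev. Lett.}, 121:035301, 2018.

\bibitem[JK14]{JK14}
B.~Jahnel and C.~Külske.
A class of nonergodic interacting particle systems with unique invariant measure.
\emph{Ann. Appl. Probab.}, 24, 2014.

\bibitem[KW99]{KW99}
M.~Keyl and R.~F.~Werner.
Optimal cloning of pure states, testing single clones.
\emph{J. Math. Phys.}, 40, 1999.

\bibitem[Lig85]{Lig85}
T.~M.~Liggett.
\emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem[Lig99]{Lig99}
T.~M.~Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
Springer, 1999.

\bibitem[Mar22]{Mar22}
I.~Marvian.
Restrictions on realizable unitary operations imposed by symmetry and locality.
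\emph{Nat. Phys.}, 18, 2022.

\bibitem[Mou95]{Mou95}
T.~S.~Mountford.
A coupling of infinite particle systems.
\emph{J. Math. Kyoto Univ.}, 35, 1995.

\bibitem[NS26]{NS26}
Y.~Nakanishi and T.~Sasamoto.
Lindbladian PT phase transitions.
arXiv:2512.24981.

\bibitem[NVZ11]{NVZ11}
B.~Nachtergaele, A.~Vershynina and V.~A.~Zagrebnov.
Lieb-Robinson bounds and existence of the thermodynamic limit for a class of irreversible quantum dynamics.
\emph{Contemp. Math.}, 552, 2011.

\bibitem[OT26]{OT26}
Y.~Ogami and H.~Tajima.
Open quantum time crystals without external thermodynamic resources: go and no-go theorems.
arXiv:2611.09540, 2026.

\bibitem[RV96]{RV96}
A.~F.~Ramírez and S.~R.~S.~Varadhan.
Relative entropy and mixing properties of interacting particle systems.
\emph{J. Math. Kyoto Univ.}, 36, 1996.

\bibitem[SW10]{SW10}
S.~G.~Schirmer and X.~Wang.
Stabilizing open quantum systems by Markovian reservoir engineering.
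\emph{Phys. Rev. A}, 81:062306, 2010.

\bibitem[VWC09]{VWC09}
F.~Verstraete, M.~M.~Wolf and J.~I.~Cirac.
Quantum computation and quantum-state engineering driven by dissipation.
\emph{Nat. Phys.}, 5, 2009.

\end{thebibliography}
\end{document}
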